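# Permanent immunity to flux noise in the Harper-Hofstadter model

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a Harper-Hofstadter (HH) tube with irrational transverse flux, the azimuthal populations of an extended atomic cloud have been observed to be insensitive to noise in the longitudinal flux. The existing explanation is approximate, and it suggests that sensitivity returns at long times. We prove that the immunity is permanent. For every Diophantine flux and any unequal tunneling strengths, the largest variance reached at any time tends to zero as the cloud width $w$ grows. The residual variance distinguishes the two phases of the momentum-space Aubry-André model. In the insulating phase, for a Gaussian cloud at golden-mean flux, its logarithm is of order $-w^{2/3}$, and no flux or tunneling ratio improves this exponent. In the metallic phase it converges at late times to a nonzero floor proportional to $1/w$. At a dense set of rational fluxes it instead decays to zero, reversing the Thomae-like pattern found at short times.

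---

A mechanism that protects a quantum system from noise is useful to the extent that one knows how long it lasts and how much noise it lets through. Here we answer both questions for the protection that an incommensurate magnetic flux gives to the Harper-Hofstadter (HH) model [1] on a tube, an effect discovered by Liang *et al.* [2].

Hall tubes and tori have been built by cyclically coupling internal states of ultracold atoms [2–6]. The flux along the tube's axis is set by laser phases and may vary between runs, which affects quench dynamics [7]. Zhang, Yan and Zhou [8] used ground-state calculations and a coupling-pathway argument to conclude that the dependence on this flux disappears in the incommensurate limit.

For a tube of circumference $M\ge3$, with $\hbar=1$ and $J_{\rm s},J_x>0$, the Hamiltonian is

$$
H=-\sum_{m,n}\Big[J_{\rm s}e^{i(2\pi\Phi n+\phi)}|m+1,n\rangle\langle m,n|+J_x|m,n+1\rangle\langle m,n|\Big]+{\rm h.c.}\tag{1}
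$$

Here $m\in\mathbb Z_M$, $n\in\mathbb Z$, $\Phi$ is the transverse flux, and $\phi$ sets the longitudinal flux. A cloud of width $w$ and density $\rho_n$ starts at $m=0$. The phase $\phi$ is fixed within a run and uniformly random between runs, and $\langle\cdot\rangle$ denotes its average. The sensitivity of the azimuthal populations $P_m$ is

$$
V(t)=\sum_m\Big[\langle P_m(t)^2\rangle-\langle P_m(t)\rangle^2\Big].\tag{2}
$$

Liang *et al.* measured a large variance at $\Phi=2/3$ that disappeared at nearby fluxes. They estimated it as $1/{\rm LCM}(M,Q)$ at $\Phi=P/Q$ and zero at irrational $\Phi$, a Thomae-like function. Their derivation maps Eq. (1) to Aubry-André (AA) chains [9] in momentum space and evolves all initially occupied momenta with one propagator. This replacement is guaranteed only for $J_xt\ll w$. They expected the variance to grow again at later times, but did not determine by how much.

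We establish four results. The first three hold for every Diophantine $\Phi$, hence for almost every $\Phi$.

**(i) The immunity is uniform in time.** If $J_{\rm s}\ne J_x$, then

$$
\lim_{w\to\infty}\ \sup_{t}V(t)=0.\tag{3}
$$

**(ii) In the insulating phase, $J_{\rm s}<J_x$, it holds in every run:**

$$
\sup_{t,\phi}|P_m-\langle P_m\rangle|\le C(\ln w)^{\tau+1}/w,\tag{4}
$$

where $\tau$ is the Diophantine exponent. For a Gaussian cloud the right side improves to $Ce^{-cR}$, and

$$
e^{-CR}\le\sup_tV(t)\le Ce^{-cR},\qquad R=\min_{j=M,2M,\dots}\big(j+w^2\|j\Phi\|_{\mathbb Z}^2\big),\tag{5}
$$

where $\|x\|_{\mathbb Z}$ is the distance to the nearest integer. The lower bound holds for all fluxes and tunneling strengths. One always has $R\le(M+1)w^{2/3}$, and quadratic irrationals have $R\ge cw^{2/3}$.

**(iii) In the metallic phase, $J_{\rm s}>J_x$, a noise floor remains.** As $t\to\infty$, $\langle P_m\rangle\to1/M$ and $V(t)\to V_\infty>0$, with

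$$
V_\infty=K\sum_n\rho_n^2+O(w^{-3/2}).\tag{6}
$$

The coefficient $K>0$ does not depend on the cloud, and $\sum_n\rho_n^2$ is of order $1/w$.

**(iv) Rational flux can become insensitive.** If $\Phi=P/Q$ in lowest terms, $Q\ge2$ and $\gcd(M,Q)=1$, then $V(t)\to0$ as $t\to\infty$ for any fixed cloud and any tunneling strengths.

*Setting.* A flux is Diophantine if $\|j\Phi\|_{\mathbb Z}\ge\kappa|j|^{-\tau}$ for all integers $j\neq0$, with some $\kappa>0$ and $\tau\ge1$. Quadratic irrationals, such as the golden mean, have $\tau=1$.

The initial state is $|m=0\rangle\otimes|\chi\rangle$, with $\chi$ real and normalized and $\rho_n=\chi_n^2$. A cloud of width $w\ge2$ is one satisfying

$$
\Big(\sum_n|\chi_n|\Big)^2\le C_0w,\qquad\sum_n(\chi_{n+1}-\chi_n)^2\le C_0/w^2\tag{7}
$$

for a fixed $C_0$. This includes the Thomas-Fermi profile of Ref. [2] and the Gaussian $\chi_n\propto e^{-n^2/4w^2}$.

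The positive constants $C$ and $c$ may change at each appearance. They depend on $M$, $\Phi$, $J_{\rm s}/J_x$ and $C_0$, but never on $t$, $w$ or $\phi$. We write $\|f\|_\phi=\langle|f|^2\rangle^{1/2}$.

*Model.* We use the two AA representations introduced for this problem in Ref. [2], without approximating either. Let $\alpha_k=2\pi k/M$, $T|n\rangle=|n+1\rangle$ and $B=e^{2\pi i\Phi\hat n}$. In the sector where the azimuthal shift has eigenvalue $e^{i\alpha_k}$, $H$ equals the real-space chain $h(\phi+\alpha_k)$, where

$$
h(\theta)=-J_x(T+T^\dagger)-J_{\rm s}(e^{i\theta}B+e^{-i\theta}B^\dagger).\tag{8}
$$

The initial state has amplitude $M^{-1/2}$ in each sector, and $e^{i\alpha_r\hat m}$ maps sector $k$ to sector $k-r$. The populations are therefore sums of echoes:

$$
Z_r\equiv\sum_me^{i\alpha_rm}P_m=\frac1M\sum_kF_r(\phi+\alpha_k,t),\qquad F_r(\theta,t)=\langle\chi|e^{ith(\theta)}e^{-ith(\theta+\alpha_r)}|\chi\rangle.\tag{9}
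$$

Write $F_r=\sum_jf_r(j,t)e^{ij\theta}$. The sum over $k$ keeps only multiples of $M$, so

$$
Z_r-\langle Z_r\rangle=\sum_{j\in M\mathbb Z\setminus\{0\}}f_r(j,t)e^{ij\phi},\qquad V=\frac1M\sum_{r=1}^{M-1}\|Z_r-\langle Z_r\rangle\|_\phi^2.\tag{10}
$$

Since $h$ and $\chi$ are real, $V(-t)=V(t)$.

The momentum-space chain, with $j\in\mathbb Z$, is

$$
\tilde h(q)=-2J_x\sum_j\cos[2\pi(q+j\Phi)]\,|j\rangle\langle j|-J_{\rm s}\sum_j\big(|j+1\rangle\langle j|+{\rm h.c.}\big).\tag{11}
$$

As in Ref. [2], "insulating" and "metallic" refer to this chain. In the metallic phase the real-space chain is the localized one.

*Discussion.* The harmonic $f_r(j,t)$ requires amplitude to travel $j$ sites along the chain (11) and arrive at a momentum that the cloud already occupies. In the insulating phase, the travel is exponentially suppressed in $|j|$ at all times. For a Gaussian cloud, the momentum mismatch contributes a factor $\exp(-2\pi^2w^2\|j\Phi\|_{\mathbb Z}^2)$. The exponent $R$ is the best compromise between these two effects (Appendix B).

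In the metallic phase, where the experiment [2] operated, nothing limits this travel, and we work in real space instead. There the cloud is a collection of about $w$ localized oscillators whose frequencies depend on $\phi$. If they decorrelate, their average has variance of order $1/w$. They all depend on the same random number, however, so decorrelation requires an absence of resonances among differences of AA energies.

Conditions of this kind are usually assumed in theories of equilibration [10]. Appendix C proves the one needed here, for all $J_{\rm s}>J_x$. Every energy is a translate $\mathcal E(\phi+\sigma)$ of one function. This function jumps at every spectral gap, but it is the boundary value of an analytic function that behaves as $-J_{\rm s}e^{-i\zeta}$ far from the real axis. A resonance on a set of phases of positive measure would persist there, where it reduces to an equality between two chords of a circle. To our knowledge this argument is new.

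For odd $M$, Appendix D gives

$$
K=\frac1{M^2}\sum_{r=1}^{M-1}\Big\langle\sum_v\Big[\sum_xu(x)\Big]^2\,\langle u|v\rangle^2\,\Big[\sum_zv(z)\Big]^2\Big\rangle.\tag{12}
$$

Here $u$ is the normalized eigenvector of $h(\phi)$ with energy $\mathcal E(\phi)$, taken to be zero if there is none, and $v$ runs over the normalized eigenvectors of $h(\phi+\alpha_r)$. For decoupled rings ($J_x=0$) this expression equals $(M-1)/M^2$. With $M=3$ and a Gaussian of width $w=20$, for which $\sum\rho_n^2\simeq1/(2\sqrt\pi w)$, that value corresponds to $V_\infty\approx3\times10^{-3}$.

The run-by-run bound (4) is false in the metallic phase. For almost every $\phi$, $H$ then has pure point spectrum, so $P_0$ returns arbitrarily close to 1 at arbitrarily late times, while $\langle P_0\rangle\to1/M$. Equation (3) says that at any given time such returns occur in only a small fraction of runs.

Results (iii) and (iv) show that the order of limits matters. The Thomae-like estimate [2] takes the cloud to be large before the time is long. For a fixed cloud in the metallic phase, the late-time variance is instead zero on a dense set of rationals and positive at almost every irrational. The experimental point $\Phi=2/3$, $M=3$ is not among those rationals.

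*Outlook.* Our results concern the noninteracting, untrapped model (1) with a phase that is static within each run. They do not cover the critical point $J_{\rm s}=J_x$ or Liouville fluxes. In the metallic phase we determine the late-time floor, but not the rate of convergence in Eq. (3), since the variance may overshoot the floor at intermediate times. Measuring the late-time variance against cloud size on both sides of $J_{\rm s}=J_x$ would test the contrast between Eqs. (4) and (6) using only spin-resolved atom counts.

## Appendix A: Preliminaries

We use five published results.

**(F1)** Let $\Phi$ be Diophantine, and consider $h(\theta)$ if $J_{\rm s}>J_x$, or $\tilde h(q)$ if $J_{\rm s}<J_x$. For almost every phase, the chain has an orthonormal basis of real, exponentially decaying eigenvectors $u$ with simple eigenvalues [11]. The correlator $W(x,y)=\sum_u|u(x)u(y)|\le1$ has phase average at most $Ce^{-\gamma|x-y|}$, for some $\gamma>0$ [12].

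**(F2)** For irrational $\Phi$, the chains $h$ and $\tilde h$ share a phase-independent spectrum $\Sigma$ and a continuous integrated density of states $N(E)$, with $dN$ having support $\Sigma$ [13]. Any nonzero real solution of $\tilde hy=Ey$ has density of sign changes $N(E)$ [14].

**(F3)** For irrational $\Phi$ and $J_{\rm s}>J_x$, the Lyapunov exponent of $h$ equals $\ln(J_{\rm s}/J_x)$ on $\Sigma$ [15]. By the Thouless formula, $\int\ln|E-E'|\,dN(E')=\ln J_{\rm s}$ for all $E\in\Sigma$. Thus $dN$ is the equilibrium measure of $\Sigma$, and $\Sigma$ has capacity $J_{\rm s}$.

**(F4)** For irrational $\Phi$ and $J_{\rm s}\neq J_x$, $N$ is absolutely continuous [16].

**(F5)** For the equilibrium measure in (F3), the complex Green function

$$
\Theta(z)=i\int\log\frac{E-z}{J_{\rm s}}\,dN(E)
$$

maps ${\rm Im}\,z>0$ conformally onto a "comb" inside the half-strip $0<{\rm Re}\,\zeta<\pi$, ${\rm Im}\,\zeta>0$. The comb contains the whole half-strip above some height, and it contains the vertical ray above each of its points (Ref. [17], Sec. 4).

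Let $W$ and $W'$ be correlators at two phases with a fixed offset, possibly zero. Then $(WW')^2\le\min(W,W')$, and

$$
\max(|x-y|,|y-z|)=\tfrac12|x-z|+\big|y-\tfrac12(x+z)\big|.
$$

So (F1) gives the following bound on the root-mean-square over the phase:

$$
\Big\|\sum_yW(x,y)W'(y,z)\Big\|_{\rm rms}\le Ce^{-c|x-z|}.\tag{A1}
$$

From Eq. (7) and the Cauchy-Schwarz inequality,

$$
\max_n\rho_n\le\sum_n|\rho_{n+1}-\rho_n|\le\frac Cw,\qquad\sum_n(\rho_{n+1}-\rho_n)^2\le\frac C{w^3}.\tag{A2}
$$

Hölder's inequality gives $\sum\rho_n^2\ge(\sum|\chi_n|)^{-2}$. Hence $c/w\le\sum\rho_n^2\le C/w$.

## Appendix B: AA lattices in momentum space

### 1. Harmonics of the time evolution

Let $\tilde\chi(q)=\sum_n\chi_ne^{-2\pi iqn}$. The operator $B$ raises the crystal momentum $\hat q$ by $\Phi$, so induction on $p$ gives

$$
h(\theta)^p=\sum_je^{ij\theta}B^j\langle j|\tilde h(\hat q)^p|0\rangle.
$$

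Applying this to both propagators in Eq. (9) yields, for every $\Phi$,

$$
f_r(j,t)=\int_0^1dq\,\tilde\chi^*(q+j\Phi)\tilde\chi(q)\,G_j(q,t),\qquad G_j=\langle j|e^{it\tilde h(q)}e^{i\alpha_r\hat j}e^{-it\tilde h(q)}|0\rangle.\tag{B1}
$$

Unitarity gives $|G_j|\le1$. In the Dyson series in $J_{\rm s}$, reaching site $j$ takes at least $|j|$ hops, so also

$$
|G_j|\le\sum_{p\ge|j|}\frac{(4J_{\rm s}|t|)^p}{p!}\le e^{11J_{\rm s}|t|-|j|}.\tag{B2}
$$

Because $|1-e^{2\pi iq}|\ge4\|q\|_{\mathbb Z}$, Eq. (7) implies $\int\|q\|_{\mathbb Z}^2|\tilde\chi|^2dq\le C/w^2$. Combine this with $\|j\Phi\|_{\mathbb Z}\le\|q\|_{\mathbb Z}+\|q+j\Phi\|_{\mathbb Z}$ and the Cauchy-Schwarz inequality. For Diophantine $\Phi$ and $j\ne0$,

$$
\int_0^1|\tilde\chi(q+j\Phi)\tilde\chi(q)|\,dq\le\frac C{w\|j\Phi\|_{\mathbb Z}}\le\frac{C|j|^\tau}w.\tag{B3}
$$

Equations (10) and (B1)–(B3) give a finite-time bound valid in either phase:

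$$
V(t)\le Ce^{22J_{\rm s}|t|}/w^2.\tag{B4}
$$

### 2. Variance in the insulating phase

Let $J_{\rm s}<J_x$. Expanding both propagators in eigenvectors gives $|G_j|\le\sum_lW(j,l)W(l,0)$ for all $t$. By Eq. (A1),

$$
\sup_t|f_r(j,t)|\le Ce^{-c|j|}\sup_q|\tilde\chi(q+j\Phi)\tilde\chi(q)|.\tag{B5}
$$

Inverting Eq. (9) and using Eq. (10),

$$
|P_m-\langle P_m\rangle|\le\max_r\sum_{j\in M\mathbb Z\setminus\{0\}}|f_r(j,t)|.
$$

For a general cloud, the supremum over $q$ in Eq. (B5) is at most $C_0w$. Use Eq. (B5) for $|j|>(2/c)\ln w$, and Eq. (B3) with $|G_j|\le1$ for smaller $|j|$. This proves Eq. (4), and with it Eq. (3) for $J_{\rm s}<J_x$.

For a Gaussian cloud, Poisson summation gives $|\tilde\chi(q)|\le C\sqrt w\exp(-4\pi^2w^2\|q\|_{\mathbb Z}^2)$. Since $\|q\|_{\mathbb Z}^2+\|q+x\|_{\mathbb Z}^2\ge\|x\|_{\mathbb Z}^2/2$,

$$
\sup_t|f_r(j,t)|\le Cw\exp\big(-c|j|-2\pi^2w^2\|j\Phi\|_{\mathbb Z}^2\big).
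$$

Reserving half of $c|j|$ for convergence of the sum over $j$ gives $|P_m-\langle P_m\rangle|\le Cwe^{-cR}$. The Diophantine condition gives

$$
R\ge\min_{j\ge1}\big(j+\kappa^2w^2j^{-2\tau}\big)\ge(\kappa w)^{2/(2\tau+1)},
$$

so the prefactor $w$ is absorbed by reducing $c$. This proves the Gaussian upper bounds in (ii), and $R\ge cw^{2/3}$ when $\tau=1$.

### 3. Lower bound

Now let $\Phi$, $J_{\rm s}$ and $J_x$ be arbitrary, let the cloud be Gaussian, and let $j$ be a positive multiple of $M$. At order $t^j$, the harmonic $e^{ij\theta}$ of $F_1$ arises only when every factor of $h$ contributes its $B$ term. Hence

$$
\partial_t^jf_1(j,0)=\big[iJ_{\rm s}(e^{i\alpha_1}-1)\big]^j\langle\chi|B^j|\chi\rangle.
$$

Poisson summation gives

$$
\langle\chi|B^j|\chi\rangle=\frac{\sum_le^{-2\pi^2w^2(j\Phi-l)^2}}{\sum_le^{-2\pi^2w^2l^2}}\ge\tfrac12e^{-2\pi^2w^2\|j\Phi\|_{\mathbb Z}^2}.
$$

As a function of $t$, $f_1(j,t)$ is entire, bounded on the real axis, and of exponential type at most $\Lambda=4(J_x+J_{\rm s})$. Bernstein's inequality [18] states that such a function obeys $\sup|\partial_t^jf|\le\Lambda^j\sup|f|$ on the real axis. Therefore

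$$
\sup_t|f_1(j,t)|\ge\frac12\left[\frac{J_{\rm s}\sin(\pi/M)}{2(J_x+J_{\rm s})}\right]^je^{-2\pi^2w^2\|j\Phi\|_{\mathbb Z}^2}.\tag{B6}
$$

Since $V\ge|f_1(j,t)|^2/M$, choosing the $j$ that defines $R$ proves the lower bound in Eq. (5).

Finally, Dirichlet's approximation theorem provides an integer $1\le l\le w^{2/3}$ with $\|lM\Phi\|_{\mathbb Z}\le w^{-2/3}$. Thus $R\le(M+1)w^{2/3}$, which completes (ii).

## Appendix C: AA lattices in real space

In Appendices C and D, $J_{\rm s}>J_x$, $\Phi$ is Diophantine, and $s_n=2\pi n\Phi$. Define

$$
\mathcal E(\theta)=\min\{E\in\Sigma:\pi N(E)=\theta\}
$$

on $[0,\pi]$, where it is strictly increasing, and extend it to be even and $2\pi$-periodic.

With $Y=(-1)^{\hat n}$ we have $Yh(\theta)Y=-h(\theta+\pi)$. Hence $N(-E)=1-N(E)$, and $\mathcal E(\theta+\pi)=-\mathcal E(\theta)$ away from the countably many jumps of $\mathcal E$.

### 1. Labeling the levels

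*For almost every $\theta$, each eigenvalue of $h(\theta)$ equals $\mathcal E(\theta+s_n)$ for exactly one integer $n$, and each eigenvector satisfies $\sum_xu(x)\ne0$.*

This is a known consequence of Aubry duality (compare Ref. [19]). We give the argument to fix conventions.

Take $\theta$ as in (F1). Discard the countably many $\theta$ that lie in $\pi(\mathbb Z+\Phi\mathbb Z)$ or for which some $\theta+s_n$ is a jump of $\mathcal E$. If $h(\theta)u=Eu$, the Fourier transform $\tilde u$ is continuous, and

$$
y_j(q)=e^{-ij\theta}\tilde u(q+j\Phi)
$$

is a nonzero solution of $\tilde h(q)y=Ey$ for every $q$. Its current $I={\rm Im}(y_{j+1}y_j^*)$ is independent of $j$. As a continuous function of $q$ that is invariant under $q\to q+\Phi$, it is also independent of $q$.

Suppose $I=0$. Then $y^*=\lambda(q)y$, with $\lambda$ continuous and $|\lambda|=1$. From $y_j(q+\Phi)=e^{i\theta}y_{j+1}(q)$ we get $\lambda(q+\Phi)=e^{-2i\theta}\lambda(q)$. Any nonzero Fourier coefficient of $\lambda$ then forces $\theta\in\pi(\mathbb Z+\Phi\mathbb Z)$, which was excluded. So $I\ne0$ and $\tilde u$ never vanishes. In particular $\tilde u(0)=\sum_xu(x)\ne0$.

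We may now write $\tilde u=|\tilde u|e^{-i[2\pi nq+\eta(q)]}$, with $n$ an integer and $\eta$ continuous and periodic. Because $I\ne0$, the phase step between neighboring $y_j$ never belongs to $\pi\mathbb Z$. By continuity,

$$
\theta+s_n+\eta(q+\Phi)-\eta(q)=2\pi l\pm\beta(q),\qquad0<\beta(q)<\pi,
$$

with a fixed integer $l$ and a fixed sign. Averaging over $q$ gives $\theta+s_n=2\pi l\pm\bar\beta$.

The phase of $y_j$ advances in one direction, in steps smaller than $\pi$ with mean $\bar\beta$. So ${\rm Re}\,y_j$ has density of sign changes $\bar\beta/\pi$. By (F2), $\bar\beta=\pi N(E)$, that is, $E=\mathcal E(\theta+s_n)$.

A second label $n'$ would require $\theta+s_n\equiv\pm(\theta+s_{n'})\pmod{2\pi}$, which is excluded.

### 2. Absence of resonances

*Let $g(\theta)=\sum_lc_l\,\mathcal E(\theta+\sigma_l)$ be a finite sum with real $c_l$ and $\sigma_l$. Then, for every integrable $A$,*

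$$
\sum_lc_le^{-i\sigma_l}\ne0\quad\Longrightarrow\quad\lim_{t\to\infty}\langle Ae^{itg}\rangle=0.\tag{C1}
$$

*Analytic continuation.* The map $\Theta$ of (F5) extends analytically across the real half-lines below and above $\Sigma$, and sends them onto the two sides of the half-strip. Repeated Schwarz reflection therefore extends $\Theta^{-1}$ to a $2\pi$-periodic analytic function $\mathcal E(\zeta)$ on an open subset $\mathcal D$ of the upper half-plane.

The set $\mathcal D$ contains a half-plane and the vertical ray above each of its points. The same holds for $\mathcal D'=\bigcap_l(\mathcal D-\sigma_l)$, which is therefore connected. Since $\Theta(z)=i\log(-z/J_{\rm s})+O(1/z)$, the function $g(\zeta)=\sum_lc_l\mathcal E(\zeta+\sigma_l)$ on $\mathcal D'$ satisfies

$$
g(\zeta)=-J_{\rm s}e^{-i\zeta}\Big[\sum_lc_le^{-i\sigma_l}+o(1)\Big],\qquad{\rm Im}\,\zeta\to\infty.\tag{C2}
$$

It is thus not constant.

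*Boundary derivative.* We have $\Theta'(z)=-i\int dN(E')/(E'-z)$. By Fatou's theorem, at Lebesgue-almost every $E$ this has a finite nontangential limit $b$, with ${\rm Re}\,b=\pi N'(E)$. By (F4), the limit exists and $N'(E)>0$ for $dN$-almost every $E$. Equivalently, this holds at $E=\mathcal E(\theta)$ for almost every $\theta\in(0,\pi)$.

At such a point (F3) gives $\Theta(E+i0)=\theta$. In every nontangential sector, therefore,

$$
\Theta(z)=\theta+b(z-E)+o(|z-E|).
$$

Since ${\rm Im}\,\Theta>0$ in all directions of the upper half-plane, $b$ is real, so $b=\pi N'(E)>0$.

Take $\zeta\ne\theta$ close to $\theta$ in the cone $|{\rm Re}\,\zeta-\theta|\le{\rm Im}\,\zeta$, and set $z_0=E+(\zeta-\theta)/b$. On the circle $|z-z_0|={\rm Im}\,z_0/2$ we have

$$
\Theta(z)-\zeta=b(z-z_0)+o({\rm Im}\,z_0).
$$

By Rouché's theorem, $\zeta$ has a preimage inside this circle. So the tip of the cone lies in $\mathcal D$, which is the sector condition of Ref. [17], and $\mathcal E'(\zeta)\to1/b$ within it.

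The real function $\mathcal E$ is monotone on $(0,\pi)$, hence differentiable almost everywhere. Differentiating $\pi N(\mathcal E(\theta))=\theta$ shows that its derivative is also $1/b$. After reflecting and translating, we conclude that for almost every real $\theta$, $g'(\zeta)$ tends within the cone to the real derivative $g'(\theta)$.

*Uniqueness.* Suppose $g'(\theta)=0$ on a set of positive measure. We use the Luzin-Privalov construction. By Egorov's theorem, this set has a compact subset $S$ of positive measure such that the cones at points of $S$, cut at a common height $\delta$, lie in $\mathcal D'$, and $g'(\zeta)\to0$ uniformly in them. We may take ${\rm diam}\,S<\delta$.

The region ${\rm dist}({\rm Re}\,\zeta,S)<{\rm Im}\,\zeta<\delta$ is then bounded by a rectifiable Jordan curve. The function $g'$ is analytic inside, continuous up to the boundary, and zero on a boundary set of positive length. By the Riesz-Privalov uniqueness theorem [20], such a function vanishes identically. As $\mathcal D'$ is connected, this contradicts Eq. (C2). Hence $g'(\theta)\ne0$ almost everywhere.

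*Dephasing.* Up to a null set, the circle is now a countable union of sets on each of which $|g(\theta)-g(\theta')|\ge\epsilon|\theta-\theta'|$ for some $\epsilon>0$. On each of these sets $g$ has a Lipschitz inverse, so preimages of null sets are null. The image of $A\,d\theta$ under $g$ therefore has an integrable density. The Riemann-Lebesgue lemma gives Eq. (C1).

### 3. Mean and variance at long times

Let $\Pi_n(\theta)$ be the spectral projector of $h(\theta)$ at the energy $\mathcal E(\theta+s_n)$. It has rank zero or one. By Sec. C1, $\sum_n\Pi_n(\theta)=1$ almost everywhere. From $T^{-x}h(\theta)T^x=h(\theta+s_x)$ we obtain

$$
\Pi_n(\theta)=T^x\,\Pi_{n-x}(\theta+s_x)\,T^{-x}.\tag{C3}
$$

Fix $1\le r\le M-1$. For $p=(k,n,n')\in\mathbb Z_M\times\mathbb Z^2$, set $\sigma_p=\alpha_k+s_n$, $\sigma_p'=\alpha_{k+r}+s_{n'}$, and

$$
A_p=\frac1M\Pi_n(\phi+\alpha_k)\Pi_{n'}(\phi+\alpha_{k+r}),\qquad\nu_p=\mathcal E(\phi+\sigma_p)-\mathcal E(\phi+\sigma_p').
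$$

The matrices $A_p$ are real. Equations (9) and (A1) give

$$
Z_r=\sum_p\langle\chi|A_p|\chi\rangle e^{i\nu_pt},\qquad\Big\|\sum_p|A_p(x,z)|\Big\|_\phi\le Ce^{-c|x-z|}.\tag{C4}
$$

By this bound and dominated convergence, late-time limits of first and second moments may be taken term by term.

Associate with $p$ the chord $e^{-i\sigma_p}-e^{-i\sigma_p'}$ of the unit circle. It is nonzero because $\Phi$ is irrational and $r\ne0$. Equation (C1) then gives $\langle Z_r\rangle\to0$, so $\langle P_m\rangle\to1/M$.

Write $p\sim p'$ when the two chords are equal as complex numbers. A nonzero chord arises from at most two ordered pairs of angles, $(\sigma,\sigma')$ and $(\sigma'+\pi,\sigma+\pi)$. By irrationality, $p\sim p'$ therefore means one of the following:

- $p'=p$.
- $2r=M$ and $p'=(k,n',n)$. In this case $\nu_{p'}=\nu_p$, because $\mathcal E(\theta+\pi)=-\mathcal E(\theta)$.

Applying Eq. (C1) to $g=\nu_p-\nu_{p'}$ removes every other pair. What remains is a sum over equivalence classes:

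$$
\lim_{t\to\infty}\|Z_r\|_\phi^2=\sum_{\rm classes}\Big\langle\Big[\sum_{p\in{\rm class}}\langle\chi|A_p|\chi\rangle\Big]^2\Big\rangle.\tag{C5}
$$

The brackets cannot all vanish, because their sum is $Z_r(t=0)=1$. Thus $V_\infty$ exists and is positive for every cloud.

## Appendix D: System size

### 1. Local signals

Define

$$
X_x(\phi,t)=\sum_pa_p(x)e^{i\nu_pt},\qquad a_p(x)=\sum_zA_p(x,z).
$$

These quantities do not depend on the cloud. Equations (C3) and (C4) give $X_x(\phi,t)=X_0(\phi+s_x,t)$ and $\|X_x\|_\phi\le C$.

Replacing $\chi_x\chi_z$ by $\chi_x^2$ in Eq. (C4), and using Eq. (7), gives for all $t$

$$
\Big\|Z_r-\sum_x\rho_xX_x\Big\|_\phi\le C\sum_de^{-c|d|}\sum_x|\chi_x||\chi_{x+d}-\chi_x|\le\frac Cw.\tag{D1}
$$

As in Eq. (C5), the correlations converge:

$$
\lim_{t\to\infty}\langle X_xX_{x'}^*\rangle=\sum_{p\sim p'}\langle a_p(x)a_{p'}(x')\rangle\equiv\Gamma(x-x').\tag{D2}
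$$

We claim that

$$
\sum_{p\sim p'}\langle|a_p(x)a_{p'}(x')|\rangle\le Ce^{-c|x-x'|}.\tag{D3}
$$

If $u$ and $v$ are the two eigenvectors in $A_p$, then

$$
a_p(x)=\frac1M\sum_{y,z}u(x)u(y)v(y)v(z).
$$

The product $a_p(x)a_{p'}(x')$ is thus a sum over $y,z,y',z'$ of four values of $u$ times four values of $v$:

- For $p'=p$, $u$ is evaluated at $x,x',y,y'$ and $v$ at $y,y',z,z'$.
- For the other partner, the eigenvectors in $A_{p'}$ are $Yv$ and $Yu$. Up to signs, $u$ is evaluated at $x,y,y',z'$ and $v$ at $x',y,y',z$.

Sum the absolute values over $n$ and $n'$. Since $|u|,|v|\le1$, each fourfold product sums to at most the correlator $W$ of its two outermost points.

The two sets of points share $y$, so their diameters add up to at least the diameter $D$ of all six points. By the Cauchy-Schwarz inequality, $W^2\le W$ and (F1), the phase average is at most $Ce^{-\gamma D/2}$. For each $D\ge|x-x'|$ there are at most $(2D+1)^4$ choices of $y,z,y',z'$. Summing over $D$ proves Eq. (D3).

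### 2. Noise floor

By Eq. (A2),

$$
\sum_x\rho_x^2-\sum_x\rho_x\rho_{x+d}=\frac12\sum_x(\rho_{x+d}-\rho_x)^2\le\frac{Cd^2}{w^3}.
$$

Equations (D2) and (D3) then give

$$
\lim_{t\to\infty}\Big\|\sum_x\rho_xX_x\Big\|_\phi^2=K_r\sum_x\rho_x^2+O(w^{-3}),\qquad K_r=\sum_d\Gamma(d).\tag{D4}
$$

Letting $w\to\infty$ shows that $K_r\ge0$. The limiting norm is $O(w^{-1/2})$, so the error (D1) changes its square by $O(w^{-3/2})$. This proves Eq. (6) with $K=M^{-1}\sum_{r=1}^{M-1}K_r$.

It remains to show $K>0$. For $2r\ne M$, only $p'=p$ contributes to Eq. (D2). Equation (C3) gives $a_{(k,n,n+l)}(x;\phi)=a_{(k,0,l)}(x-n;\phi+s_n)$. Since Eq. (D3) permits rearrangement,

$$
K_r=\sum_{k,l}\sum_{n,d}\big\langle a_{(k,0,l)}(d-n)\,a_{(k,0,l)}(-n)\big\rangle=\sum_{k,l}\Big\langle\Big[\sum_xa_{(k,0,l)}(x)\Big]^2\Big\rangle.\tag{D5}
$$

The bracket equals $M^{-1}[\sum_xu(x)]\langle u|v\rangle[\sum_zv(z)]$. The $M$ values of $k$ contribute equally, which yields Eq. (12).

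The projector $\Pi_0$ is nonzero on a set of positive measure, since otherwise Eq. (C3) would make every $\Pi_n$ vanish almost everywhere. On that set, completeness provides some $v$ with $\langle u|v\rangle\ne0$. By Sec. C1, $\sum_xu(x)$ and $\sum_zv(z)$ are nonzero. Because $M\ge3$, Eq. (D5) applies to $r=1$, so $K_1>0$. This completes (iii).

### 3. Uniformity in time

Fix a block length $L$ and let $X^{(L)}=L^{-1}\sum_{d=0}^{L-1}X_d$. By Eq. (A2), averaging $\rho$ over $L$ consecutive shifts changes it by at most $CL/w$ in the $\ell^1$ norm. Together with Eq. (D1), this gives for all $t$

$$
\|Z_r\|_\phi\le\Big\|\sum_x\rho_xX^{(L)}(\phi+s_x,t)\Big\|_\phi+\frac{CL}w\le\|X^{(L)}\|_\phi+\frac{CL}w.
$$

Equations (D2) and (D3) imply $\lim_{t\to\infty}\|X^{(L)}\|_\phi^2\le C/L$. Since $X^{(L)}$ does not involve the cloud, there is a time $t_L$, independent of $w$, such that

$$
V(t)\le\frac CL+\frac{CL^2}{w^2}\qquad(t\ge t_L),
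$$

with $C$ independent of $L$. For $0\le t\le t_L$, Eq. (B4) gives $V\le Ce^{22J_{\rm s}t_L}/w^2$.

Hence $\limsup_{w\to\infty}\sup_tV(t)\le C/L$ for every $L$. This proves Eq. (3) for $J_{\rm s}>J_x$ and completes (i).

## Appendix E: Rational flux

Let $\Phi=P/Q$ be as in (iv), and fix $1\le r\le M-1$. Both $h(\theta)$ and $h(\theta+\alpha_r)$ have period $Q$, so they decompose into $Q\times Q$ blocks with a common Bloch momentum $\xi$. Then

$$
F_r(\theta,t)=\sum_{a,b}\int d\xi\,A_{ab}(\xi)\,e^{it[E_a(\xi,\theta)-E_b(\xi,\theta+\alpha_r)]},
$$

with integrable amplitudes and bands that can be chosen analytic in $\xi$.

Chambers' relation [21] states that the bands solve

$$
\Delta(E)=\pm2J_x^Q\cos Q\xi\pm2J_{\rm s}^Q\cos Q\theta,
$$

with fixed signs and a monic polynomial $\Delta$ of degree $Q$ that is independent of $\xi$ and $\theta$. In particular, no band is flat.

Suppose one of the frequencies $E_a-E_b$ equals a constant $\nu$. Then, on an interval of $E$,

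$$
\Delta(E)-\Delta(E-\nu)=\pm2J_{\rm s}^Q\big[\cos Q\theta-\cos Q(\theta+\alpha_r)\big].
$$

The coefficient of $E^{Q-1}$ on the left is $Q\nu$. Since $Q\ge2$, we must have $\nu=0$, and the right side vanishes. But $\gcd(M,Q)=1$ implies $Q\alpha_r\notin2\pi\mathbb Z$, so this happens for only finitely many $\theta$.

For every other $\theta$, all the frequencies are nonconstant analytic functions of $\xi$, and the Riemann-Lebesgue lemma gives $F_r(\theta,t)\to0$. Since $|F_r|\le1$, dominated convergence in Eqs. (9) and (10) yields $V(t)\to0$. This proves (iv).
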